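\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Nonlocal Cahn-Hilliard equation with degenerate mobility: Non-convergence to stationary states and a \L ojasiewicz-Simon inequality with vacuum}
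\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonlocal Cahn-Hilliard equation with mobility $u$ and pressure $u^\gamma$, or aggregation-diffusion equation, is a gradient flow whose stationary states may contain vacuum. Vacuum blocks the usual proof that solutions converge to a single stationary state. We show that this convergence is false for every $\gamma>0$, and that neither analyticity nor genericity restores it. In every dimension $d\ge2$ we construct real analytic potentials for which each positive solution of low energy has a whole circle of ground states as its limit set. In dimension two, without external force, we construct an open set of finite range kernels for which two clusters keep moving relative to each other forever. Both phenomena are driven by the small masses which degenerate diffusion traps in the empty wells of the potential. Conversely, for analytic data we prove a \L ojasiewicz-Simon inequality at stationary states with a free boundary. It shows that a regular connected limit point is the limit of the solution if and only if it has no empty well.
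\end{abstract}

\section{Introduction}

Cells in a tissue push each other through pressure and pull each other through adhesion. The nonlocal Cahn-Hilliard equation with degenerate mobility describes this competition \cite{GL,CMSTT}. For a repulsive potential, Elbar, Perthame, Poiatti and Skrzeczkowski \cite{EPPS} proved that its solutions converge to a constant. They observed that non-constant states call for another potential or an external force. They also observed that the standard tool for such situations, the \L ojasiewicz-Simon inequality, is unavailable, since the density is not separated from zero.

This paper treats that regime, in which the density forms clusters surrounded by vacuum. The question is whether the clusters come to rest. We prove that in general they do not, we identify the obstruction, and we prove convergence at regular states where it is absent.

\subsection{Mathematical setting}

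Let $\Omega=(\R/2\pi\Z)^d$ with $d\ge2$, let $\gamma>0$ and write $s=1/\gamma$. We consider
\begin{equation}\label{eq}
\begin{split}
\p_tu-\DIV(u\nabla\mu)=0\quad&\text{in }\Omega\times(0,\infty),\\
\mu=u^\gamma+\Phi_u,\qquad \Phi_u=V+W\ast u\quad&\text{in }\Omega\times(0,\infty).
\end{split}
\end{equation}
With the operator $B_\eps(u)=\eps^{-2}(u-\omega_\eps\ast u)$ of \cite{EPPS}, this is $\mu=B_\eps(u)+F'(u)+V$ for $W=-\eps^{-2}\omega_\eps$ and $F'(u)=u^\gamma-\eps^{-2}u$. There is no source term, so that \eqref{eq} is a gradient flow. We often use the identity
\begin{equation}\label{flux}
u\nabla\mu=\nabla P(u)+u\nabla\Phi_u,\qquad P(u):=\tfrac{\gamma}{\gamma+1}u^{\gamma+1}.
\end{equation}

\begin{Ass}\label{ass}
The functions $V$, $W$ and the initial condition $u_0$ are smooth, $W$ is even and $u_0>0$.
\end{Ass}

The energy and its dissipation are
\[
\E(u):=\int_\Omega\Big(\frac{u^{\gamma+1}}{\gamma+1}+Vu+\frac12u\,W\ast u\Big),\qquad \D(u):=\int_\Omega u|\nabla\mu|^2 .
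\]
A \emph{ground state} is a minimizer of $\E$ with prescribed mass. A \emph{stationary state} is a continuous function $v\ge0$, $v\not\equiv0$, such that $v^\gamma+\Phi_v$ is constant on each connected component of $\{v>0\}$. We call this constant $c$ the \emph{level} of the component. The component is then a connected component of $\{\Phi_v<c\}$, so it contains a local minimum of $\Phi_v$. Since $|\nabla v^\gamma|\le|\nabla\Phi_v|$, the stationary states of a given mass form a compact subset of $C(\Omega)$.

\begin{lemma}\label{exist}
Under Assumption \ref{ass}, \eqref{eq} has a unique global smooth positive solution. It conserves mass and satisfies $\frac{\diff}{\diff t}\E(u)=-\D(u)$. It is bounded on $\Omega\times[0,\infty)$ and uniformly H\"older continuous on $\Omega\times[1,\infty)$, with constants depending only on $d,\gamma,V,W$ and $\|u_0\|_{L^\infty}$. The set $\Lambda(u)$ of its limit points in $C(\Omega)$ as $t\to\infty$ is nonempty and compact, and consists of stationary states. Moreover $\p_t\Phi_u\to0$ uniformly.
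\end{lemma}

These facts are standard. The drift $\nabla\Phi_u$ is bounded with all its space derivatives, so the maximum principle gives $e^{-Ct}\min u_0\le u\le e^{Ct}\max u_0$ and classical parabolic theory applies. The uniform bounds are the Moser and H\"older estimates for the porous medium equation with bounded drift \cite{KZ,CG}. Since $\int_0^\infty\D<\infty$, each limit point is reached along times where $\D\to0$, hence is stationary. Finally, $\p_t\Phi_u=\nabla W\ast(u\nabla\mu)$ is, by \eqref{flux}, a continuous function of $u$ which vanishes at stationary states.

Two notions are central. A \emph{dry well} of a stationary state $v$ is a nondegenerate local minimum of $\Phi_v$ outside $\supp v$. We say that $v$ is \emph{regular} if $\nabla\Phi_v\ne0$ on $\p\{v>0\}$ and all critical points of $\Phi_v$ outside $\supp v$ are nondegenerate. Regularity concerns only the function $\Phi_v$ on $\Omega$. It places no condition on the second variation of $\E$.

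\subsection{The main results}

Our first result shows that the convergence theorem of \L ojasiewicz and Simon for analytic gradient flows fails for \eqref{eq}. It fails for all solutions of low energy.

\begin{theorem}[Non-convergence for analytic data]\label{thm1}
Let $d\ge2$, $\gamma>0$ and $M>0$. There are $\kappa>0$ and a real analytic $V$ such that, for $W(x)=-\kappa\cos x_1$, the following holds.
\begin{itemize}
\item The ground states of mass $M$ form a closed curve $\mathcal C=\{u_\theta:\theta\in\R/2\pi\Z\}$, and $\int_\Omega e^{ix_1}u_\theta$ is a positive multiple of $e^{i\theta}$.
\item There is $\E_1>\min\E$ such that every smooth positive solution with mass $M$ and $\E(u_0)<\E_1$ satisfies $\Lambda(u)=\mathcal C$.
\end{itemize}
\end{theorem}

The mechanism is that of a water wheel. Most of the mass forms a wave whose phase $\theta$ can turn at no energy cost. On the dry slope above it, $V$ has a descending helical groove, in which the attraction of the wave creates a well. The well traps a droplet. The droplet slides down the groove, drags the wave along, and is finally released. Meanwhile a new well has opened at the top of the groove and has caught another droplet. However small, this droplet turns the wave in the same direction.

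The potential in Theorem \ref{thm1} is finely tuned. Our second result shows that for interactions of finite range no tuning and no external force are needed. For $R<\operatorname{diam}\Omega$, let $\mathcal K_R$ be the space of smooth even kernels with $W(x)=0$ when $\operatorname{dist}(x,0)\ge R$.

\begin{theorem}[Stable non-convergence without external force]\label{thm2}
Let $d=2$, $\gamma>0$ and $V=0$. There are $R<\operatorname{diam}\Omega$ and a nonempty set $\mathcal U\subset\mathcal K_R$, open for the $C^2$ norm, with the following property. Every $W\in\mathcal U$ has a stationary state $u_*$, made of two clusters, such that no smooth positive solution with $\|u_0-u_*\|_{L^\infty}$ small converges, even up to translations. The vector joining the two clusters winds infinitely many times around a fixed annulus.
\end{theorem}

Our third result shows that, at regular states, dry wells are the only obstruction. It rests on a \L ojasiewicz-Simon inequality which needs no separation from zero (Proposition \ref{prop:LS}).

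\begin{theorem}[Convergence with vacuum]\label{thm3}
Let $d\ge2$, $\gamma>0$, let $V$ and $W$ be real analytic, and let $u$ be as in Lemma \ref{exist}.
\begin{itemize}
\item[(a)] Suppose that $u_*\in\Lambda(u)$ is regular and $\{u_*>0\}$ is connected. Then $u(t)\to u_*$ if and only if $u_*$ has no dry well.
\item[(b)] If all elements of $\Lambda(u)$ are regular, then $u(t)$ converges to a single stationary state $u_*$.
\end{itemize}
In both cases of convergence, $\int_0^\infty\sqrt{\D}\diff t<\infty$ and $\|u(t)-u_*\|_{L^\infty}\le Ct^{-\beta}$ for some $\beta>0$.
\end{theorem}

\begin{remark}
Non-convergence also occurs for $W=-\kappa\sum_i\cos x_i$, which is the periodization of a radial Schwartz function. Indeed, the proof of Theorem \ref{thm1} applies to $V(x_1,2x_2)$ on the two-dimensional torus with periods $2\pi$ and $\pi$. The periodic extensions to $\Omega$ of these solutions do not see the modes $\cos x_i$, $i\ge2$.
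\end{remark}

\begin{remark}
The kernels in Theorem \ref{thm2} are not radial. We do not settle the question for $d=1$, for analytic kernels with $V=0$, or for radial attractive kernels with $V=0$.
\end{remark}

\subsection{Literature review}

\textbf{\L ojasiewicz-Simon method.} Bounded trajectories of analytic gradient flows converge, by the inequalities of \L ojasiewicz \cite{Lo} and Simon \cite{Si}. Without analyticity there are counterexamples for ordinary differential equations \cite{PdM} and for semilinear heat equations \cite{PR}. For Cahn-Hilliard equations, local or nonlocal, the method is usually combined with separation from the pure phases \cite{AW,LP,GGG}; a non-smooth version for nonlocal energies is in \cite{FIP}. With linear diffusion in place of $\Delta P(u)$, stationary states are positive and convergence for analytic data was obtained in \cite{CJS}, see also \cite{Ha}. Theorem \ref{thm1} shows that this result does not extend to any $\gamma>0$. Abstract inequalities in metric and Wasserstein spaces are studied in \cite{BB,HM}.\\

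\noindent\textbf{Degenerate diffusion.} Convergence is known without interaction \cite{BH} and under convexity assumptions \cite{CMV,EPPS}. For radial attractive kernels it has been derived in some cases from the symmetry and uniqueness of stationary states \cite{CHVY,DYY}; see \cite{De} for recent rates in dimension one. For general kernels, the available results say that limit points are stationary \cite{CG,CGW}. We know of no earlier example of non-convergence for \eqref{eq}, nor of a \L ojasiewicz-Simon inequality for general analytic data at states with a free boundary. Besides Simon's abstract theorem, our proofs use classical tools: barriers for the pressure, Kato's inequality, and displacement convexity \cite{Mc,CMV}.

\section{Basic a priori estimates}

Two estimates describe the behaviour of small masses. Wells retain them, and elsewhere they are controlled by the dissipation.

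\subsection{Control of the mass in a well}

\begin{lemma}[Trapping]\label{trap}
Given $K,\tau>0$ there is $\epsilon>0$ with the following property. Let $u$ be a solution and $I$ a time interval. Let $\psi:\Omega\times I\to\R$ be such that $\{\psi\ge0\}$ is closed and, near this set, $\psi$ is smooth in $x$ and Lipschitz in $t$. Assume that on $\{0\le\psi\le\tau\}$
\[
|\nabla\psi|+|\Delta\psi|+|\Delta\Phi_u|\le K,\qquad \nabla\psi\cdot\nabla\Phi_u\le-\frac2K,\qquad|\p_t\psi|\le\frac1K,\qquad u\le\epsilon .
\]
Then there is a nondecreasing function $\mathcal M$ on $I$ with
\[
\int_{\{\psi(t)>\tau\}}u(t)\le\mathcal M(t)\le\int_{\{\psi(t)>0\}}u(t).
\]
\end{lemma}

\begin{proof}
Let $\bar p=\sigma\psi_+$ with $0<2\sigma\le\tau$. If $\sigma$ is small, then on $\{0<\psi<2\sigma\}$
\[
\p_t\bar p-\nabla\bar p\cdot\nabla(\bar p+\Phi_u)-\gamma\bar p\,\Delta(\bar p+\Phi_u)\ge\sigma\Big(\frac1K-\sigma K^2-2\gamma\sigma(\sigma+1)K\Big)\ge0 .
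\]
Put $\bar u=\bar p^{\,s}$. The functions $\p_t\bar u$, $\nabla\bar u$ and $\Delta P(\bar u)$ are $O(\psi^{s-1})$ on $\{\psi>0\}$, hence integrable. Thus $\p_t\bar u\ge\Delta P(\bar u)+\DIV(\bar u\nabla\Phi_u)$ in $\{\psi<2\sigma\}$.

Take $\epsilon=\sigma^{2s}$, so that $u\le\bar u$ on $\{\sigma\le\psi\le2\sigma\}$. Define $w=(u-\bar u)_+$ and $Q=(P(u)-P(\bar u))_+$ on $\{\psi<2\sigma\}$, and extend both by zero. Kato's inequality gives $\p_tw\le\Delta Q+\DIV(w\nabla\Phi_u)$ in $\Omega\times I$. Therefore $\mathcal M=\int_\Omega(u-w)$ is nondecreasing. The bounds follow because $0\le w\le u$, $w=u$ on $\{\psi\le0\}$, and $w=0$ on $\{\psi>\tau\}$.
\end{proof}

The smallness required of $u$ does not depend on the amount of trapped mass. This fails for linear diffusion, and it is the source of all that follows.

\begin{corollary}\label{cor}
Let $z$ be a dry well of a stationary state $v$ and let $B$ be a neighborhood of $z$. There is $\epsilon>0$ such that any solution with $\|u(t)-v\|_{L^\infty}\le\epsilon$ for all large $t$ satisfies $\liminf_{t\to\infty}\int_Bu(t)>0$. In particular no positive solution converges to $v$.
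\end{corollary}

\begin{proof}
Apply Lemma \ref{trap} with $\psi=\ell^2-|x-z|^2$, $\tau=3\ell^2/4$ and $\ell$ small, and use $u>0$.
\end{proof}

\subsection{Control of the mass away from the wells}

We set
\[
\vartheta_0:=\frac{2+d\gamma}{2+(d+2)\gamma}.
\]
Since $d\ge2$, we have $\frac12<\vartheta_0<1$.

\begin{lemma}\label{dry}
Let $v$ be a stationary state and let $K\subset\Omega\setminus\supp v$ be compact. There are $\epsilon,C>0$ such that every smooth $u>0$ with $\|u-v\|_{L^\infty}\le\epsilon$ satisfies
\begin{itemize}
\item[(i)] $\int_Ku\le C\D(u)$, if $\Phi_v$ has no critical point in $K$;
\item[(ii)] $\int_Ku\le C\D(u)^{\vartheta_0}$, if the critical points of $\Phi_v$ in $K$ are nondegenerate and none is a local minimum.
\end{itemize}
\end{lemma}

\begin{proof}
Both statements are local. For small $\epsilon$, $\Phi_u$ is $C^2$-close to $\Phi_v$, and $\mu$ is uniformly close to $\Phi_v$ outside $\supp v$.

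(i) Near a point of $K$, choose orthonormal coordinates centered there and a small cylinder $Z=\{|x_1|<\ell,\ |x'|<\ell'\}$ on which $\p_1\Phi_v\ge c>0$. Taking $\ell'\ll\ell$, we have $|\Phi_v-\Phi_v(0)|\ge4\tau$ on both ends of $Z$ for some $\tau>0$. Let $\zeta=b(\mu-\Phi_v(0))$, where $b\in C_c^\infty(-3\tau,3\tau)$ equals $1$ on $[-2\tau,2\tau]$. Then $\zeta$ vanishes on the ends and equals $1$ on a fixed neighborhood of $0$. By \eqref{flux} and $P(u)\le Cu$,
\[
\int_Z\zeta^2u\,\p_1\Phi_u=\int_Z\big(\zeta^2u+2\zeta b'P(u)\big)\p_1\mu\le C\Big(\D\int_Z\zeta^2u\Big)^{1/2}.
\]
Hence $\int_Z\zeta^2u\le C\D$.

(ii) At a critical point $z\in K$ the Hessian has a negative eigenvalue. Choose a positive definite matrix $G$ with $\operatorname{tr}(G\,D^2\Phi_v(z))<0$, and a cutoff $\chi$ equal to $1$ near $z$ with small support. Testing \eqref{flux} with $\chi G\nabla\Phi_u$ gives
\[
\int\chi\big(u\,G\nabla\Phi_u\cdot\nabla\Phi_u-P(u)\operatorname{tr}(G\,D^2\Phi_u)\big)=\int\chi u\,G\nabla\Phi_u\cdot\nabla\mu+\int P(u)\,G\nabla\Phi_u\cdot\nabla\chi .
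\]
The last term is $O(\D)$ by (i). Hence $\int\chi(u|\nabla\Phi_u|^2+u^{\gamma+1})\le C\D$. The map $\nabla\Phi_u$ is uniformly bi-Lipschitz near $z$, so the part of $\supp\chi$ where $|\nabla\Phi_u|<\ell$ has measure at most $C\ell^d$. H\"older's inequality yields
\[
\int\chi u\le C\ell^{-2}\D+C\ell^{\frac{d\gamma}{\gamma+1}}\D^{\frac1{\gamma+1}}\qquad\text{for all }\ell>0 .
\]
Optimizing in $\ell$ gives $C\D^{\vartheta_0}$. By (i), the rest of $K$ carries a mass at most $C\min(\D,1)\le C\D^{\vartheta_0}$.
\end{proof}

\section{Analytic data: proof of Theorem \ref{thm1}}

We write the proof for $d=2$, with variables $(x,y)$ and $y\in[-\pi,\pi]$. For $d\ge3$ we keep the same $V$. Then $\Phi_u$, and hence every stationary state, depends only on $(x,y)$, and only factors $(2\pi)^{d-2}$ change. It is enough to treat one value of $M$, since $u\mapsto\lambda u(\cdot,\lambda^\gamma t)$ replaces $(V,W)$ by $(\lambda^\gamma V,\lambda^{\gamma-1}W)$.

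With $e(x)=(\cos x,\sin x)$ and $a(u)=\kappa\int_\Omega e(x)u$, we have $\Phi_u=V-a(u)\cdot e(x)$, and the interaction energy is $-|a(u)|^2/2\kappa$. Completing the square gives $\min\E=\min_{\R^2}J_V$, where
\begin{equation}\label{J}
J_V(a):=\frac{|a|^2}{2\kappa}+\min_{u\ge0,\ \int u=M}\int_\Omega\Big(\frac{u^{\gamma+1}}{\gamma+1}+(V-a\cdot e)u\Big).
\end{equation}
The inner minimum is attained only at $u^a=(c+a\cdot e-V)_+^s$, with $c$ fixed by the mass. Hence $J_V\in C^1$ and $\kappa\nabla J_V(a)=a-a(u^a)$. The ground states are the $u^a$ with $a$ minimizing $J_V$, and then $|a|\le\kappa M$. We also set
\[
\rho_V(x,b):=\int_{-\pi}^\pi(b-V(x,y))_+^s\diff y .
\]

\subsection{A symmetric channel}

We start with a potential independent of $x$,
\[
U(y):=\tfrac12\log\big(L^{-2}+L^2\sin^2(y/2)\big),\qquad M:=2\pi\rho_U(0).
\]
It is analytic and even, $U'>0$ on $(0,\pi)$ and $U''(\pi)<0$. For large $L$ we have $U(0)<-3$ and $U(1)>7$.

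\begin{lemma}\label{channel}
Fix $L$ large. For every small $A>0$ there are $\kappa\in(0,3/M)$ and $c\in[-A,A]$ such that $J_U$ is minimal exactly on $\{|a|=A\}$, with ground states $(c+A\cos(x-\theta)-U)_+^s$. Moreover the map
\begin{equation}\label{jac}
(c',r)\mapsto\int_{-\pi}^{\pi}\rho_U(c'+r\cos x)\,(1,\cos x)\diff x-(M,r/\kappa)
\end{equation}
vanishes at $(c,A)$ and has an invertible derivative there.
\end{lemma}

\begin{proof}
We have $\rho_U(b)=s\int_{-\infty}^b(b-v)^{s-1}N(v)\diff v$, where
\[
N(v)=|\{U<v\}|=4\arcsin\big(L^{-1}(e^{2v}-L^{-2})_+^{1/2}\big)\qquad\text{for }v<\max U.
\]
As $L\to\infty$, $\frac L4N\to e^v$ in $C^\infty_{loc}$, and $\frac L4N\le2e^v$. Splitting $N$ with a cutoff near $b$, we deduce that $\frac L4\rho_U\to\Gamma(s+1)e^b$ in $C^\infty_{loc}$.

Define the smooth even functions $c(r)$ and $q(r)$ by
\[
\int_{-\pi}^\pi\rho_U(c(r)+r\cos x)\,(1,\cos x)\diff x=M\,(1,rq(r)).
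\]
Monotonicity of $\rho_U$ gives $|c(r)|\le|r|$. As $L\to\infty$, $q$ converges in $C^\infty_{loc}$ to
\[
\frac{I_1(r)}{rI_0(r)}=\sum_{k\ge1}\frac2{r^2+j_k^2},
\]
where $I_0,I_1$ are the modified Bessel functions and $j_k$ are the positive zeros of the Bessel function of order $0$. So for large $L$ we have $q(0)>1/3$ and $q'<0$ on $(0,3]$. Take $c=c(A)$ and $\kappa=1/(Mq(A))$. The function $J_U$ is radial, with radial derivative $Mr(q(A)-q(r))$. This proves the first claim. The Jacobian of \eqref{jac} equals $MAq'(A)\int\rho_U'(c+A\cos x)\diff x\neq0$.
\end{proof}

\subsection{A helical groove}

Choose $k\in C_c^\infty(-1,1)$ with $k(\zeta)=\frac12\zeta^2-U'(\frac32)\zeta$ for $|\zeta|\le\frac12$, and $\chi\in C_c^\infty(-5\pi,5\pi)$ with $\chi=1$ on $[-4\pi,4\pi]$. For $\tau>0$ small, depending on $A$, set
\begin{equation}\label{V0}
V_0(x,y):=U(y)+\tau^2\sum_{j\in\Z}\chi(x+2\pi j)\,k\Big(\frac{y-\frac32+\tau(x+2\pi j)}{\tau^2}\Big).
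\end{equation}
The terms have disjoint supports, contained in $\{\frac54\le y\le\frac74\}$, and $|V_0-U|\le C\tau^2\le\frac12$. We need three properties.

First, $V_0$ and $U$ have the same ground states. Indeed $c(r)+r\le6$ for $r\le3$, and both potentials exceed $6$ where they differ. So $J_{V_0}=J_U$ on $\{|a|\le3\}$.

Second, $V_0$ decreases along the helix. With $\lambda=\min_{[1,2]}U'$,
\begin{equation}\label{slope}
(\p_x-\tau\p_y)V_0=-\tau U'+O(\tau^2)\le-\lambda\tau/2\qquad\text{for }1\le y\le2 .
\end{equation}

Third, $V_0-A\cos(x-\theta)$ has a nondegenerate local minimum $z(\theta)\in\{1<y<2\}$ which depends smoothly on $\theta\in[-3\pi,3\pi]$. To see this, use the coordinates $(x,\zeta)\in[-4\pi,4\pi]\times[-\frac12,\frac12]$ with $y=\frac32-\tau x+\tau^2\zeta$. The function becomes $U(y)+\tau^2k(\zeta)-A\cos(x-\theta)$. Its critical points solve
\[
A\sin(x-\theta)=\tau U'(y),\qquad\zeta=U'(\tfrac32)-U'(y).
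\]
The implicit function theorem continues the solution $(\theta,0)$ from $\tau=0$. The Hessian there has diagonal entries $A+O(\tau^2)$ and $\tau^2+O(\tau^4)$, and off-diagonal entries $O(\tau^3)$. It is positive definite.

\subsection{An analytic potential with a circle of stationary states}

The potential $V_0$ is not analytic, and an arbitrary analytic approximation would destroy the circle of ground states. We now show that the circle can be kept exactly. The idea is to correct the approximation by a change of the variable $y$, because the conditions to be met are linear in its Jacobian.

\begin{proposition}\label{balance}
Let $A$ be small, depending only on $U$ and $\gamma$, and let $V_0$ be as in \eqref{V0}. There are real analytic potentials $V_n\to V_0$ in $C^\infty(\Omega)$ and numbers $M_n\to M$, $\kappa_n\to\kappa$ such that, for all $\theta$,
\begin{equation}\label{neutral}
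\int_{-\pi}^\pi\rho_{V_n}\big(x,c+A\cos(x-\theta)\big)\,\big(1,e(x-\theta)\big)\diff x=(M_n,A/\kappa_n,0).
\end{equation}
\end{proposition}

\begin{proof}
Constants in this proof depend only on $U$ and $\gamma$, and the bounds hold for $n\ge n_0(A,V_0)$.

\textbf{Step 1. Regularization.} Let $\widetilde V=U+e^{\Delta/n}(V_0-U)$, so that $\widetilde V\to V_0$ in $C^\infty$. Since $V_0-U$ vanishes for $|y|<\frac54$, the Gaussian form of the heat kernel gives $\nu>0$ such that
\begin{equation}\label{expsmall}
|\widetilde V-U|\le e^{-\nu n}\quad\text{on a fixed complex neighborhood of }\{|y|\le1\}.
\end{equation}
Let $\Sigma=\{x\in\mathbb C/2\pi\Z:|\operatorname{Im}x|<1/n\}$. Fourier series show that $\widetilde V(x,y)-\widetilde V(\operatorname{Re}x,y)\to0$ uniformly for $x\in\Sigma$ and real $y$.

The function $U$ has two real zeros, both simple and in $(-1,1)$. By \eqref{expsmall} there is $r_0\in(0,1)$ such that, for $x\in\Sigma$ and complex $|v|\le2r_0$, the equation $\widetilde V(x,y)=v$ has holomorphic roots $y_\pm(x,v)$ near these zeros. Moreover $w:=\p_v(y_+-y_-)$ and $1/w$ are bounded. Define
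\[
\mathcal T\alpha(x,b):=\int_{-\pi}^\pi(b-\widetilde V(x,y))_+^s\,\alpha(x,y)\diff y .
\]
If $\alpha=\beta(x,\widetilde V)$, then for real $x$ and real $|b|\le r_0/2$,
\begin{equation}\label{split}
\mathcal T\alpha(x,b)=\int_{y_-(x,-r_0)}^{y_+(x,-r_0)}(b-\widetilde V)^s\alpha\diff y+\int_{-r_0}^b(b-v)^s\beta(x,v)w(x,v)\diff v .
\end{equation}
Integrating along segments, we use \eqref{split} to extend $\mathcal T\alpha$ holomorphically to $\Sigma\times\mathsf E$, where $\mathsf E$ is the open ellipse $\{c+A\cos\xi:|\operatorname{Im}\xi|<\log2\}$. For instance, $\mathcal T1=\rho_U+O(e^{-\nu n})$ on $\Sigma\times\mathsf E$.

\textbf{Step 2. Three densities whose transforms have a pole.} Fix distinct numbers $\zeta_1,\zeta_2,\zeta_3$ of modulus $\frac12$ with arguments in $(0,\frac\pi2)$. Let $b_l=c+\frac A2(\zeta_l+\zeta_l^{-1})\in\p\mathsf E$. Let $Q_l(x,\cdot)$ be the Taylor polynomial of $1/w(x,\cdot)$ at $b_l$, of degree $\lceil s\rceil+1$. With the principal branch, put
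\[
\beta_l(x,v)=(s+1)(b_l-v)^{-s-2}Q_l(x,v),\qquad\alpha_l=\beta_l(x,\widetilde V).
\]
The cut $b_l+[0,\infty)$ meets neither the real line nor any segment $[-r_0,b]$ with $b\in\mathsf E$. Hence $\alpha_l$ is analytic on $\Omega$, holomorphic in $x\in\Sigma$ for real $y$, and \eqref{split} applies. By the choice of $Q_l$,
\begin{equation}\label{taylor}
\beta_lw=(s+1)(b_l-v)^{-s-2}+O(1)\qquad\text{for }|v|\le r_0\text{ off the cut}.
\end{equation}
The first integral in \eqref{split} is $O(1)$, and
\[
(s+1)\int_{-r_0}^b\frac{(b-v)^s}{(b_l-v)^{s+2}}\diff v=\frac1{b_l-b}\Big(\frac{b+r_0}{b_l+r_0}\Big)^{s+1}=\frac1{b_l-b}+O(1).
\]
Thus $\mathcal T\alpha_l=(b_l-b)^{-1}+O(1)$ on $\Sigma\times\mathsf E$, uniformly in $A$.

The mean $\bar\alpha_l(x)$ of $\alpha_l$ in $y$ is also $O(1)$. For real $x$, the integrand is bounded where $|\widetilde V|\ge r_0$, and the remaining part is $\int_{-r_0}^{r_0}\beta_lw\diff v=O(1)$ by \eqref{taylor}. Passing to $x\in\Sigma$ changes the mean by $o(1)$ as $n\to\infty$. We set
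\[
\widetilde\alpha_l=\frac{A(1-\zeta_l^2)}{2\zeta_l}(\alpha_l-\bar\alpha_l).
\]
The formula for the Poisson kernel gives
\begin{equation}\label{poisson}
\mathcal T\widetilde\alpha_l(x,c+A\cos\xi)=\sum_{m\in\Z}\zeta_l^{|m|}e^{im\xi}+g_l(x,\xi),\qquad|g_l|\le CA,
\end{equation}
with $g_l$ holomorphic on $\Sigma':=\Sigma\times\{|\operatorname{Im}\xi|<\log2\}$. We also write $\mathcal T1(x,c+A\cos\xi)=\rho_U(c+A\cos\xi)+g_0$, where $|g_0|\le Ce^{-\nu n}$ on $\Sigma'$.

\textbf{Step 3. A linear system.} We look for $\alpha=1+\sum_lf_l(x)\widetilde\alpha_l$, where the $f_l$ have mean zero and finite norm $\|f_l\|^2=\sum_ke^{2|k|/n}|\hat f_l(k)|^2$. Let $h(x,\xi)=\mathcal T\alpha(x,c+A\cos\xi)$, which is even in $\xi$. For $j\in\{-1,0,1\}$,
\begin{equation}\label{three}
\int_{-\pi}^\pi h(x,x-\theta)e^{ij(x-\theta)}\diff x=2\pi\sum_k\hat h(k,k+j)e^{ik\theta}.
\end{equation}
These three functions of $\theta$ are constant if $\hat h(k,|k|+j)=0$ for all $k\ne0$ and $j\in\{-1,0,1\}$. By \eqref{poisson}, this system reads
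\begin{equation}\label{system}
\sum_{l=1}^3\zeta_l^{\,j}(2\zeta_l)^{|k|}\hat f_l(k)=-2^{|k|}\,\hat g(k,|k|+j),\qquad g:=g_0+\sum_{l=1}^3f_lg_l .
\end{equation}
The matrix on the left is a fixed invertible Vandermonde matrix times a unitary diagonal matrix. Parseval's identity on the tori in $\Sigma'$ with constant imaginary parts gives
\[
\sum_{k,m}e^{2|k|/n}4^{|m|}|\hat g(k,m)|^2\le C\big(e^{-2\nu n}+A^2\|f\|^2\big).
\]
Therefore, for small $A$, \eqref{system} is the fixed point equation of an affine contraction. Its solution satisfies $\|f\|\le Ce^{-\nu n}$. In particular $f$ is analytic and $f\to0$ in $C^\infty$. The $\widetilde\alpha_l$ stay bounded in $C^\infty(\Omega)$ as $n\to\infty$, so $\alpha\to1$ in $C^\infty$. We replace $\alpha$ by its real part, which keeps the three functions \eqref{three} constant.

\textbf{Step 4. Change of variable.} Since $\alpha$ has mean $1$ in $y$, the function $Y(x,y)=\int_0^y\alpha(x,y')\diff y'$ defines an analytic diffeomorphism $(x,y)\mapsto(x,Y)$ of $\Omega$, which tends to the identity in $C^\infty$. Define $V_n$ by $V_n(x,Y(x,y))=\widetilde V(x,y)$. Then $\rho_{V_n}=\mathcal T\alpha$, so the left side of \eqref{neutral} does not depend on $\theta$. Its last component vanishes because $h$ is even in $\xi$. The first two define $M_n$ and $\kappa_n$, which converge to $M$ and $\kappa$ by Lemma \ref{channel}.
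\end{proof}

\subsection{The limit set}

We fix $A$, then $\tau$, and consider \eqref{eq} with the data $(V_n,\kappa_n,M_n)$ for large $n$. By \eqref{neutral}, the functions
\[
u_\theta:=(c+A\cos(x-\theta)-V_n)_+^s
\]
have mass $M_n$ and satisfy $a(u_\theta)=Ae(\theta)$. They form a circle $\mathcal C$ of stationary states, supported in $\{|y|<1\}$. The next lemma says that no droplet can be at rest in the groove.

\begin{lemma}\label{rigid}
There is $\epsilon_0>0$ such that, for large $n$, every stationary state of mass $M_n$ at uniform distance at most $\epsilon_0$ from $\mathcal C$ belongs to $\mathcal C$.
\end{lemma}

\begin{proof}
Let $v$ be such a state and write $a(v)=re(\theta)$, with $r$ close to $A$. Define $y_0\in(0,1)$ by $U(y_0)=-2$. One component $S$ of $\{v>0\}$ contains the band $\{|y|\le y_0\}$, and its level $c'$ is close to $c$. The vertical slices of $\{\Phi_v<c'\}$ are intervals containing $[-y_0,y_0]$, so this set equals $S$. Thus $v=(c'-\Phi_v)_+^s+v'$, where $v'$ is carried by the other components.

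These components lie in $\{1<y<2\}$. Indeed, $V_n(x,\cdot)$ increases on $[y_0,1]$, is at most $V_n(x,2)$ on $[1,2]$, and has only one critical point, a maximum, on the arc $[2,2\pi-y_0]$. So any point with $y\notin(1,2)$ is joined to the band by a vertical segment on which $\Phi_v$ does not exceed its value at that point. A component of a sublevel set which contains the point must then meet $S$.

Let $m=\int v'$. Since $\nabla P(v')+v'\nabla\Phi_v=0$, we have $\int v'(\p_x-\tau\p_y)\Phi_v=0$. With \eqref{slope} this gives
\begin{equation}\label{torque}
r\int v'\sin(x-\theta)=-\int v'(\p_x-\tau\p_y)V_n\ge\lambda\tau m/4 .
\end{equation}
Now consider
\[
\mathcal G(c',r):=\int_{-\pi}^\pi\rho_{V_n}\big(x,c'+r\cos(x-\theta)\big)\big(1,e(x-\theta)\big)\diff x-(M_n,r/\kappa_n,0).
\]
We have $\mathcal G(c,A)=0$ by \eqref{neutral}. The mass constraint and $a(v)=re(\theta)$ give
\[
\mathcal G(c',r)=-\int v'\,\big(1,e(x-\theta)\big).
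\]
The interval $[-1,1]$ consists of regular values of $U$. Hence $\mathcal G$ converges in $C^1$ near $(c,A)$ as $n\to\infty$, uniformly in $\theta$. The first two components of the limit are \eqref{jac} and the third is identically zero. The first two therefore give $|c'-c|+|r-A|\le Cm$. The third then gives $|\int v'\sin(x-\theta)|\le o(1)\,m$. For large $n$, \eqref{torque} forces $m=0$, and so $v=u_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The function \eqref{J} and the minimizer $u^a$ depend continuously on the data. So the ground states for $(V_n,\kappa_n,M_n)$ approach those of $V_0$, and so does $\mathcal C$. By Lemma \ref{rigid} they belong to $\mathcal C$ for large $n$. Conversely $\nabla J_{V_n}(Ae(\theta))=0$ for all $\theta$, so all the $u_\theta$ have the same energy. Hence $\mathcal C$ is the set of ground states. We fix such an $n$, so large that the wells $z(\theta)$, $|\theta|\le3\pi$, persist for $V_n$. By compactness of the set of stationary states and Lemma \ref{rigid}, there is $\E_1>\min\E$ such that every stationary state of mass $M_n$ with energy below $\E_1$ lies in $\mathcal C$.

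Let $\E(u_0)<\E_1$. Then $\Lambda(u)\subset\mathcal C$. Suppose that $u_{\theta_0}\notin\Lambda(u)$ for some $\theta_0\in[0,2\pi)$. For large $t$, the argument of $a(u(t))$ then has a smooth determination $\theta(t)\in(\theta_0-2\pi,\theta_0)$. We have $u(t)-u_{\theta(t)}\to0$ uniformly, and $\theta'(t)\to0$ by Lemma \ref{exist}. Take
\[
\psi=\ell^2-|(x,y)-z(\theta(t))|^2
\]
with $\ell$ small. For large $t$, the hypotheses of Lemma \ref{trap} hold on $\{0\le\psi\le3\ell^2/4\}$. Since $u>0$, the mass of $u(t)$ in $\{\psi>0\}\subset\{1<y<2\}$ stays above a positive constant. This is impossible, because every $u_\theta$ vanishes there. Hence $\Lambda(u)=\mathcal C$.
\end{proof}

\section{Finite range kernels: proof of Theorem \ref{thm2}}

Here $d=2$ and $V=0$. We place clusters of masses $2$ and $1$ near $q_1=0$ and $q_2=q:=(\pi,\pi)$. Note that $q=-q$ in $\Omega$, and that $q$ is the only point at maximal distance from $0$. The clusters will be out of each other's range. Their relative position is then free for every nearby kernel, and it is moved only by droplets which interact with both.

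\subsection{Construction of the kernel}

\paragraph{Step 1. The forces.}
Let $\mathcal R=\{a\in\R^2:1\le|a|\le2\}$. The half-line $\{(t,\frac12):t\ge0\}$ enters $\mathcal R$ at polar angle $30^\circ$ and leaves it at an angle between $14^\circ$ and $15^\circ$. Let $F$ be the unit vector of polar angle $110^\circ$. Then $F\cdot a^\perp>0$ along the crossing, $F\cdot a>0$ at the entrance and $F\cdot a<0$ at the exit.

We replace the half-line by a thin closed sector with the same vertex, and rotate the picture by the multiples of $2\pi/N$, with $N$ large and even. This gives sectors $\Gamma_j$ with vertices $p_j$, whose interiors cover $\mathcal R$, and vectors $F_j$. The family is symmetric under $a\mapsto-a$. For every small $\ell>0$ the following holds. If $a\in\mathcal R$, $\operatorname{dist}(a,\Gamma_j)<\ell$ and $|F-F_j|\le3\ell$, then
\begin{equation}\label{cone}
F\cdot a^\perp\ge\ell,\qquad F\cdot a\ge\ell\ \text{ if }|a|\le1+\ell,\qquad F\cdot a\le-\ell\ \text{ if }|a|\ge2-\ell .
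\end{equation}

\paragraph{Step 2. The potential of two point masses.}
For an even function $\phi$, the even kernel $W_0=\frac13(2\phi-\phi(\cdot+q))$ satisfies $2W_0+W_0(\cdot-q)=\phi$. So we may design $\phi$.

Start from $\phi_0=-\cos x_1\cos x_2$. Its critical points are nondegenerate: two minima $0$ and $q$, four saddles and two maxima. On the component of $\{\phi_0<0\}$ containing $q$, replace $\phi_0$ by $h(\phi_0)$, where $h'>0$, $h(t)=t/2$ near $-1$ and $h(t)=t$ near $0$. Then $W_0$ vanishes near $q$ and is uniformly convex near $0$. Fix $R<\operatorname{diam}\Omega$ such that $W_0$ vanishes near $\{\operatorname{dist}(\cdot,0)\ge R\}$.

The gradient of $g(\xi)=\frac13\xi_1^3+\xi_1\xi_2^2$ has range $\{(b_1,b_2):b_1\ge|b_2|\}$. Each interior value is attained at a point where $D^2g>0$. Composing $g$ with linear maps, we obtain cubic forms $g_j$ with the same property for the sectors $\Gamma_j-p_j$. Choose points $z_j$ such that the $2N$ points $z_j$, $z_j+q$ are distinct and are not critical. By Lemma \ref{surgery} we can modify $\phi$ in arbitrarily small discs around them, creating no critical points other than the $z_j$, so that for small $x$
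\[
\phi(z_j+x)=\text{const}+g_j(x),\qquad\phi(z_j+q+x)=\text{const}+\tfrac32F_j\cdot x+\tfrac34|x|^2+\tfrac12g_j(x).
\]
All choices are made symmetric under $x\mapsto-x$, and away from $0$ and $q$, so that $W_0\in\mathcal K_R$. We fix $\ell$ so small that \eqref{cone} holds, that these formulas hold for $|x|\le3\ell$, and that the discs of radius $3\ell$ around the $z_j$, the $z_j+q$ and the critical points of $\phi_0$ are disjoint. Then
\begin{equation}\label{force}
\nabla W_0(z_j-q+x)=F_j+x\qquad\text{for }|x|\le3\ell .
\end{equation}
Next fix $r\le\ell/2$ such that $D^2W_0\ge2\lambda I$ on $B(0,4r)$ for some $\lambda>0$, and all kernels in $\mathcal K_R$ vanish on $B(q,4r)$.

Let $W_\eta=W_0+\frac\eta2\sum_j\chi(x-z_j)\,p_j\cdot(x-z_j)$, where the radial cutoff $\chi$ equals $1$ on $B(0,2\ell)$ and is supported in $B(0,3\ell)$. For $\ell$ small, $W_\eta\in\mathcal K_R$. For $a\in\mathcal R$ put
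\[
\phi^a(x):=2W_\eta(x)+W_\eta(x-q-\eta a).
\]
By \eqref{force}, for small $\eta$,
\[
\nabla\phi^a(z_j+x)=\nabla g_j(x)-\eta(a-p_j)\qquad\text{for }|x|\le2\ell .
\]
So $\phi^a$ has no critical point in $\bar B(z_j,2\ell)$ if $a\notin\Gamma_j$. If $a$ is interior to $\Gamma_j$, it has a nondegenerate local minimum at distance $O(\sqrt\eta)$ from $z_j$. Outside the discs $B(z_j,\ell/2)$, its critical points are small perturbations of the eight critical points of $\phi_0$. We fix such a small $\eta\ll r$.

\paragraph{Step 3. The clusters.}
For small $\delta>0$ we define
\[
\mathcal U:=\{W\in\mathcal K_R:\|\delta W-W_\eta\|_{C^2}<\delta\}.
\]
For $W\in\mathcal U$, Lemma \ref{cluster} provides clusters $U_m$ of mass $m$ and energy $\mathsf e(m)$, whose supports shrink to $0$ as $\delta\to0$. For $a\in\mathcal R$, the function
\[
u_a(x):=U_2\big(x+\tfrac13\eta a\big)+U_1\big(x-q-\tfrac23\eta a\big)
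\]
is a stationary state, because the two clusters do not interact. As $\delta\to0$, $\delta\Phi_{u_a}\to\phi^a(\cdot+\frac13\eta a)$ in $C^2$, uniformly in $a$ and $W$. Write $D_j=B(z_j,\ell)$ and $B_i=B(q_i,r)$. We fix $\delta$ so small that, for all $W\in\mathcal U$ and $a\in\mathcal R$:
\begin{itemize}
\item[(P1)] $u_a$ is supported in the discs $B(q_i,r/4)$, and $(x-q_i)\cdot\nabla\Phi_{u_a}>0$ for $r/2\le|x-q_i|\le r$;
\item[(P2)] $u_a$ has a dry well in some $D_j$, and $\Phi_{u_a}$ has no critical point in $\bar D_j$ if $\operatorname{dist}(a,\Gamma_j)\ge\ell$;
\item[(P3)] outside the discs $D_j$ and $B(q_i,r/2)$, the critical points of $\Phi_{u_a}$ are nondegenerate and are not minima. They lie in the union $D_0$ of the six discs of radius $\ell$ around the saddles and maxima of $\phi_0$.
\end{itemize}

\subsection{Motion of the clusters}

Fix $W\in\mathcal U$ and $u_*=u_{a_*}$ with $|a_*|=\frac32$. Below, $o(1)$ denotes quantities which tend to $0$ with $\|u_0-u_*\|_{L^\infty}$, uniformly in time. Since $u_*\in W^{1,1}$, Kato's inequality gives
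\[
\frac{\diff}{\diff t}\|u-u_*\|_{L^1}\le\big\|\DIV\big(u_*\nabla W\ast(u-u_*)\big)\big\|_{L^1}\le C\|u-u_*\|_{L^1}.
\]
With the H\"older bound of Lemma \ref{exist}, we get $\|u(1)-u_*\|_{L^\infty}=o(1)$.

Let $\chi_2$ be a cutoff supported in $B_2$ and equal to $1$ on $B(q,r/2)$. Define
\[
a(t):=\frac3{2\eta}\int\chi_2(x)(x-q)\,u(x,t)\diff x .
\]
This expression equals $a$ when $u=u_a$. Let $\epsilon$ be a small fixed number. We work on an interval $[1,T]$ on which
\begin{equation}\label{boot}
a(t)\in\mathcal R,\qquad\|u(t)-u_{a(t)}\|_{L^\infty}\le\epsilon .
\end{equation}
No constant will depend on $T$. By compactness of $\mathcal R$, the results of Section 2 apply to the states $u_a$ with uniform constants.

\paragraph{Step 1. The masses.}
Let $M_i(t)$ be the mass in $B_i$, and $m(t)$ the mass outside the two discs $B(q_i,r/2)$. Let $m_j$ be the mass in $D_j$ for $0\le j\le N$. Call $j\ge1$ \emph{active} if $\operatorname{dist}(a(t),\Gamma_j)<\ell$, and let $m_{act}$ be the sum of the active $m_j$. By (P2), (P3) and Lemma \ref{dry},
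\begin{equation}\label{masses}
0\le m-m_{act}-m_0\le C\D,\qquad m_0\le C\D^{\vartheta_0}.
\end{equation}
By (P1), Lemma \ref{trap} applies with $\psi=r^2-|x-q_i|^2$ and $\tau=3r^2/4$. It gives $M_i(t')\ge\int_{B(q_i,r/2)}u(t)$ for $t\le t'$. By conservation of mass,
\begin{equation}\label{masses2}
|M_i(t')-M_i(t)|\le2m(t),\qquad\int_{\Omega\setminus(B_1\cup B_2)}u(t')\le m(t)\qquad(1\le t\le t'\le T).
\end{equation}

\paragraph{Step 2. The energy.}
The discs $B_1$ and $B_2$ do not interact. So $\E(u)$ differs from $\sum_i\E(u\mathbf 1_{B_i})$ by at most $C$ times the mass outside them. By \eqref{masses2} and the Lipschitz continuity of $\mathsf e$,
\begin{equation}\label{lower}
\E(u(T))\ge\sum_i\mathsf e(M_i(t))-Cm(t).
\end{equation}
On $B_i$ we have $\nabla\mu=\nabla(u^\gamma+W\ast(u\mathbf 1_{B_i}))+O(m)$. Hence \eqref{HWI} gives $\E(u(t))\le\sum_i\mathsf e(M_i(t))+C(\D+m)$. The function $H(t):=\int_t^T\D=\E(u(t))-\E(u(T))$ therefore satisfies
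\begin{equation}\label{H}
H\le C(\D+m),\qquad H(1)=o(1).
\end{equation}
The second statement follows from \eqref{lower} at $t=1$.

\paragraph{Step 3. The solution stays close to the family $u_a$.}
Choose a smooth map $Z:\Omega\to\R^2$ with $Z=x-q_i$ on $B_i$, and with $DZ=I$ on $D_0,\dots,D_N$. Since $W$ is even and $V=0$, we have $\int u\nabla\mu=0$. By \eqref{masses}, the mass on $\{DZ\ne I\}$ is $O(\D)$. The Cauchy-Schwarz inequality gives
\[
\frac{\diff}{\diff t}\int Zu=\int u\,(I-DZ)\nabla\mu=O(\D).
\]
As $\int Zu_*=0$, we get $\int Zu(t)=o(1)$. We claim that
\begin{equation}\label{close}
\|u(t)-u_{a(t)}\|_{L^\infty}=o(1)\qquad\text{on }[1,T].
\end{equation}
Take initial data tending to $u_*$ and any times $t\le T$. By Lemma \ref{exist}, along a subsequence $u(t)\to w$ uniformly and $a(t)\to a$. By \eqref{masses2}, $w$ is supported in $\bar B_1\cup\bar B_2$, with masses $2$ and $1$. Also $\E(w)\le\mathsf e(2)+\mathsf e(1)$. By Lemma \ref{cluster}, $w$ is a sum of translates of $U_2$ and $U_1$, which lie in the discs $B(q_i,r/2)$ by \eqref{boot}. The value of $a$ fixes the position of the second cluster, and $\int Zw=0$ fixes the first. So $w=u_a$, which proves \eqref{close}.

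\paragraph{Step 4. The equation for $a$.}
Terms supported where $\nabla\chi_2\neq0$ are $O(\D)$ by \eqref{masses}. Therefore
\[
\tfrac{2\eta}3a'=-\int\chi_2u\nabla\mu+O(\D)=\iint\chi_2(x)u(x)\,\nabla W(y-x)\,u(y)\diff y\diff x+O(\D).
\]
In the variable $y$, the part $\chi_2u$ contributes nothing because $\nabla W$ is odd. The part in $B_1$ contributes nothing because it is out of range. For $x\in B_2$ and $y\in D_j$, $j\ge1$, \eqref{force} gives $|\delta\nabla W(y-x)-F_j|\le3\ell$. Using \eqref{masses} again,
\begin{equation}\label{ode}
a'=\nu(t)\sum_{j\text{ active}}m_j\widetilde F_j(t)+O(\D+m_0),\qquad|\widetilde F_j-F_j|\le3\ell,
\end{equation}
where $\nu=\frac{3}{2\eta\delta}\int\chi_2u$ is bounded above and below by positive constants.

It remains to control $m_0$. Fix a small $\sigma>0$. At times when $m_0>\sigma m_{act}$, \eqref{masses} and \eqref{H} give $H\le C_\sigma(\D+\D^{\vartheta_0})$. As $H$ is bounded, $H\le C_\sigma\D^{\vartheta_0}$. At these times
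\[
m_0\le C\D^{\vartheta_0}\le C_\sigma\,\D\,H^{1-1/\vartheta_0}.
\]
Since $H'=-\D$ and $\vartheta_0>\frac12$, the integral of the right side is at most $C_\sigma H(1)^{2-1/\vartheta_0}=o(1)$. So the error in \eqref{ode} is at most $C\sigma m_{act}+f(t)$, where $f\ge0$ does not depend on $T$ and $\int_1^Tf=o(1)$.

\paragraph{Step 5. Conclusion.}
For small $\sigma$, \eqref{cone} and \eqref{ode} give $|a|'\ge-f$ when $|a|\le1+\ell$, and $|a|'\le f$ when $|a|\ge2-\ell$. So $a$ stays away from $\p\mathcal R$. Together with \eqref{close}, this shows that \eqref{boot} holds for all $t\ge1$ if $u_0$ is close enough to $u_*$. In the same way,
\[
(\arg a)'\ge c\,m_{act}-f .
\]
Suppose that $\int_1^\infty m_{act}<\infty$. By \eqref{ode}, $a(t)$ has a limit $a_\infty$. By \eqref{close}, $u(t)$ eventually stays within $o(1)$ of $u_{a_\infty}$. By (P2) and Corollary \ref{cor}, $\liminf m_j>0$ for some $j\ge1$. This contradicts the integrability of $m_j\le m_{act}+C\D$.

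Hence $\arg a(t)\to+\infty$. If $a,a'\in\mathcal R$ have opposite directions, $u_a$ is at a distance bounded below from all translates of $u_{a'}$. By \eqref{close}, $u$ does not converge up to translations. This proves Theorem \ref{thm2}.\qed

\section{Convergence to equilibria: proof of Theorem \ref{thm3}}

Let $u_*$ be a regular stationary state and $\Phi_*=\Phi_{u_*}$. Then $\{u_*>0\}$ has finitely many components, which are smooth and have disjoint closures, and there are finitely many dry wells. We call these components and wells the \emph{basins} $S_j$ of $u_*$. Each has a level $c_j^*$ and a mass $M_j^*$. For a dry well $z$ these are $\Phi_*(z)$ and $0$.

Let $O_j^\tau=O_j^\tau(u_*)$ be the component of $\{\Phi_*<c_j^*+\tau\}$ containing $S_j$. For small $\tau$ these sets have disjoint closures, and $\nabla\Phi_*\ne0$ on $\bar O_j^\tau\setminus S_j$. By Lemma \ref{dry}, for $u$ uniformly close to $u_*$,
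\begin{equation}\label{out}
\int_{\Omega\setminus\bigcup_jO_j^\tau}u\le C\D(u)^{\vartheta_0}.
\end{equation}

\subsection{A \L ojasiewicz-Simon inequality with vacuum}

\begin{proposition}\label{prop:LS}
Let $V,W$ be real analytic, $u_*$ regular, $\tau$ small, and $\alpha,K>0$. There are $\epsilon,C>0$ and $\vartheta\in(\frac12,1)$ such that every smooth $u>0$ with $\|u\|_{C^\alpha}\le K$ and $\|u-u_*\|_{L^\infty}\le\epsilon$ satisfies
\[
|\E(u)-\E(u_*)|\le C\D(u)^\vartheta+C\,\mathsf d(u),\qquad\mathsf d(u):=\sum_j\Big|\int_{O_j^\tau}u-M_j^*\Big| .
\]
\end{proposition}

\begin{proof}
We may assume $\D\le1$. We write $\Phi=\Phi_u$. In Steps 1 and 2 we fix a component $S$ of $\{u_*>0\}$ and drop the index $j$.

\textbf{Step 1. Distance to the equilibrium of the frozen potential.} For small $\sigma$, the set $S'=S\cap\{\Phi_*<c^*-\sigma\}$ is smooth and connected, and $|\nabla\Phi|$ is bounded below on $O^\tau\setminus S'$ independently of $\sigma$. Let $c$ be the mean of $\mu$ on $S'$, which is close to $c^*$, and let
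\[
v=(c-\Phi)_+^s\mathbf 1_{O^\tau}.
\]
On $S'$, $u$ and $v$ are bounded below and $u^\gamma-v^\gamma=\mu-c$. Poincar\'e's inequality gives $\|u-v\|_{L^1(S')}\le C_\sigma\sqrt\D$.

Let $\chi$ be a cutoff equal to $1$ on $O^\tau$ and supported in $O^{2\tau}$. By Lemma \ref{dry}, the mass of $u$ in $O^{2\tau}\setminus O^\tau$ is $O(\D)$. The function $Q=P(u)-P(v)$ has the sign of $u-v$, and
\[
\nabla Q+(u-v)\nabla\Phi=u\nabla\mu .
\]
We multiply by $\chi\operatorname{sign}(Q)\nabla\Phi$ and integrate by parts:
\[
\int_{O^\tau}|u-v||\nabla\Phi|^2\le C\sqrt\D+C\int_{O^\tau}|Q| .
\]
On $O^\tau\setminus S'$ we have $|Q|\le\gamma\max(u,v)^\gamma|u-v|\le2\gamma\sigma|u-v|$ if $\epsilon$ is small. For small $\sigma$ this part is absorbed on the left. Thus
\begin{equation}\label{L1}
\|u-v\|_{L^1(O^\tau)}\le C\sqrt\D .
\end{equation}

\textbf{Step 2. The frozen energy.} Both $u$ and $v$ are uniformly H\"older continuous. By interpolation, $\|u-v\|_{L^\infty(O^\tau)}$ is bounded by a positive power of $\D$. With \eqref{L1}, there is $\vartheta_1\in(\frac12,1)$ such that
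\begin{equation}\label{mono}
\int_{O^\tau}(u^\gamma-v^\gamma)(u-v)\le C\D^{\vartheta_1}.
\end{equation}
Next we test \eqref{flux} with $\chi(\Phi-c)_+\nabla\Phi$. On $O^\tau\cap\{\Phi>c\}$, $v$ vanishes and $|\nabla\Phi|$ is bounded below. Young's inequality and \eqref{mono} give
\[
\int_{O^\tau}(\Phi-c)_+u\le C\D+C\int_{O^\tau\cap\{\Phi>c\}}P(u)\le C\D^{\vartheta_1}.
\]
Since $\Phi-c=(\Phi-c)_+-v^\gamma$ on $O^\tau$, convexity yields
\begin{equation}\label{frozen}
0\le\int_{O^\tau}\Big(\frac{u^{\gamma+1}-v^{\gamma+1}}{\gamma+1}+(\Phi-c)(u-v)\Big)\le\int_{O^\tau}(u^\gamma+\Phi-c)(u-v)\le C\D^{\vartheta_1}.
\end{equation}

\textbf{Step 3. An analytic dual functional.} The convolution with $W$ is a real Fourier multiplier $\hat W$ which decays exponentially. Let $\mathcal A$ be the multiplier $|\hat W|^{1/2}$, and let $\mathcal S$ be the multiplier $\operatorname{sign}\hat W$, with $\operatorname{sign}0=1$. Then $W\ast u=\mathcal A\mathcal S\mathcal Au$. The operator $\mathcal A$ maps $L^1$ into $L^2$. It maps $L^2$ compactly into the space $\mathcal H$ of bounded holomorphic functions on a small complex neighborhood of $\Omega$. For $\xi\in L^2(\Omega)$ and numbers $c_j$, one for each component of $\{u_*>0\}$, define
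\[
\mathcal J(\xi,c):=-\frac12\langle\mathcal S\xi,\xi\rangle+\sum_j\Big(c_jM_j^*-\frac1{s+1}\int_{O_j^\tau}(c_j-V-\mathcal A\mathcal S\xi)_+^{s+1}\Big).
\]
By Lemma \ref{analytic}, $\mathcal J$ is analytic near $(\mathcal Au_*,c^*)$. With $v_j=(c_j-V-\mathcal A\mathcal S\xi)_+^s\mathbf 1_{O_j^\tau}$,
\[
\nabla_\xi\mathcal J=\mathcal S\Big(\mathcal A\sum_jv_j-\xi\Big),\qquad\p_{c_j}\mathcal J=M_j^*-\int v_j .
\]
So $(\mathcal Au_*,c^*)$ is a critical point, with value $\E(u_*)$. The Hessian there is a compact perturbation of the isomorphism $(\xi,c)\mapsto(-\mathcal S\xi,c)$. Theorem \ref{simon} applies.

We evaluate $\mathcal J$ at $\xi=\mathcal Au$ and at the numbers $c_j$ of Step 1. Then $V+\mathcal A\mathcal S\xi=\Phi$. By \eqref{out} and \eqref{L1}, $\|\nabla\mathcal J\|\le C(\sqrt\D+\mathsf d)$. Moreover
\[
\E(u)=\int\Big(\frac{u^{\gamma+1}}{\gamma+1}+\Phi u\Big)-\frac12\langle\mathcal S\xi,\xi\rangle,\qquad
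\frac{v_j^{\gamma+1}}{\gamma+1}+(\Phi-c_j)v_j=-\frac{(c_j-\Phi)_+^{s+1}}{s+1}\ \text{ on }O_j^\tau .
\]
So \eqref{out} and \eqref{frozen} give $|\E(u)-\mathcal J(\xi,c)|\le C(\D^{\vartheta_0}+\D^{\vartheta_1}+\mathsf d)$. Theorem \ref{simon} gives $|\mathcal J(\xi,c)-\E(u_*)|\le C(\sqrt\D+\mathsf d)^p$ with $p>1$. The result follows with $\vartheta=\min(\vartheta_0,\vartheta_1,p/2)$.
\end{proof}

\subsection{Convergence}

Let $u_*\in\Lambda(u)$ be regular. Suppose that, for some small $\tau$,
\begin{equation}\label{goal}
\mathsf d(u(t))\le C\D(u(t))^{\vartheta_0}\quad\text{whenever $t$ is large and $u(t)$ is close to $u_*$.}
\end{equation}
At such times, $H=\E(u)-\E(u_*)\ge0$ satisfies $H\le C\D^\vartheta$. If $H$ vanishes at some time, $u$ is stationary from then on. Otherwise
\[
\|\p_tu\|_{(W^{1,\infty})'}\le C\sqrt\D\le-C\frac{\diff}{\diff t}H^{1-\frac1{2\vartheta}}.
\]
By the H\"older bound, the uniform distance along the orbit is controlled by a power of the distance in $(W^{1,\infty})'$. Starting at a late time where $u$ is very close to $u_*$, the solution therefore never leaves the neighborhood in which this inequality holds. It follows that $\int^\infty\sqrt\D<\infty$ and $u(t)\to u_*$. The inequality $H'\le-cH^{1/\vartheta}$ gives the algebraic rate. It remains to prove \eqref{goal}.

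\paragraph{Case (a).}
If $u_*$ has a dry well, $u$ does not converge to $u_*$ by Corollary \ref{cor}. Otherwise there is only one basin, and \eqref{goal} follows from \eqref{out} and conservation of mass.

\paragraph{Case (b).}
If $v$ is regular and $v'$ is a stationary state close to $v$, their basins correspond one to one, with close levels and masses. Indeed, each component of $\{v>0\}$ persists because its boundary is a regular level set. Every other basin of $v'$ contains a local minimum of $\Phi_{v'}$, which must be the perturbation of a dry well of $v$. Conversely, each such perturbed well lies in exactly one basin. By compactness of $\Lambda(u)$, there is then an arbitrarily small $\tau$ such that, for all $v\in\Lambda(u)$, the sets $O_j^{5\tau}(v)$ are disjoint and $|\nabla\Phi_v|\ge c$ on $O_j^{5\tau}(v)\setminus O_j^\tau(v)$.

Since $\int_n^{n+1}\sqrt\D\to0$, there are $v_n\in\Lambda(u)$ with $\sup_{[n,n+1]}\|u(t)-v_n\|_{L^\infty}\to0$. For large $n$, we label the basins of $v_{n+1}$ according to those of $v_n$. Let $c_j(t)$ interpolate their levels linearly. For $t\in[n,n+1]$, put
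\[
\psi_j=c_j(t)+4\tau-\Phi_{u(t)}\quad\text{in }O_j^{5\tau}(v_n),\qquad\psi_j=-1\quad\text{elsewhere}.
\]
On $\{0\le\psi_j\le2\tau\}$ we have $\p_t\psi_j\to0$, $u\to0$ and $\nabla\psi_j\cdot\nabla\Phi_u\le-c$. Lemma \ref{trap} gives nondecreasing functions $\mathcal M_j(t)$, with limits $\mathcal M_j^\infty$. By the bounds in that lemma, the mass of the $j$-th basin of $v_n$ tends to $\mathcal M_j^\infty$. Consequently the masses of the basins of any element of $\Lambda(u)$ belong to the finite set $\{\mathcal M_j^\infty\}$.

Fix $u_*\in\Lambda(u)$. Let $t$ be large and $u(t)$ close to $u_*$, and label the basins of $u_*$ accordingly. Then $M_j^*$ is close to $\mathcal M_j^\infty$, hence equal to it. Also $O_j^\tau(u_*)\subset\{\psi_j(t)>2\tau\}$, so that
\[
\int_{O_j^\tau(u_*)}u(t)\le\mathcal M_j(t)\le M_j^* .
\]
Thus $\mathsf d(u(t))$ is exactly the mass outside $\bigcup_jO_j^\tau(u_*)$, and \eqref{out} gives \eqref{goal}. This proves Theorem \ref{thm3}.\qed

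\appendix

\section{Technical tools}

We first recall the abstract inequality of Simon \cite{Si}, see also \cite{Ch}.

\begin{theorem}\label{simon}
Let $\mathcal J$ be real analytic near a critical point $\xi_*$ in a Hilbert space, with a Hessian at $\xi_*$ which is a Fredholm operator. Then there are $p\in(1,2]$ and $C>0$ such that $|\mathcal J(\xi)-\mathcal J(\xi_*)|\le C\|\nabla\mathcal J(\xi)\|^p$ near $\xi_*$.
\end{theorem}

The next lemma shows that a regular free boundary does not destroy analyticity.

\begin{lemma}\label{analytic}
Let $\mathcal H$ be the Banach space of bounded holomorphic functions on a complex neighborhood of $\Omega$ which are real on $\Omega$. Let $f_*\in\mathcal H$ and let $O\subset\Omega$ be open. Assume that $f_*<0$ on $\p O$ and $\nabla f_*\neq0$ on $O\cap\{f_*=0\}$. Then $f\mapsto\int_Of_+^{s+1}$ is analytic near $f_*$.
\end{lemma}

\begin{proof}
Let $N\subset O$ be a thin closed collar of $O\cap\{f_*=0\}$. By Taylor's formula and Cauchy's estimates, $(f,h)\mapsto f\circ(\mathrm{id}+h\nabla f_*)$ is analytic from $\mathcal H\times C^1(N)$ to $C^1(N)$ near $(f_*,0)$. Its derivative in $h$ at that point is the multiplication by $|\nabla f_*|^2$. The implicit function theorem gives an analytic map $f\mapsto h$ with $f\circ(\mathrm{id}+h\nabla f_*)=f_*$ on $N$.

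Let $\chi$ be a cutoff supported inside $N$ and equal to $1$ near the zero set. Then $\Psi=\mathrm{id}+\chi h\nabla f_*$ is a diffeomorphism of $O$, and
\[
\int_Of_+^{s+1}=\int_{O\cap\{f_*>0\}}(f\circ\Psi)^{s+1}\det D\Psi .
\]
Where $\chi=1$, the function $f\circ\Psi$ does not depend on $f$. On the rest of the domain of integration it is bounded below. So the right side is analytic in $f$.
\end{proof}

The following elementary modifications were used to build the kernel.

\begin{lemma}\label{surgery}
Let $\phi$ be smooth near $0\in\R^2$, with $\phi(0)=0$ and $\nabla\phi(0)\ne0$. Let $\tilde\phi$ be either a smooth function with the same two properties, or $g\circ L$, where $g(\xi)=\frac13\xi_1^3+\xi_1\xi_2^2$ and $L$ is linear and invertible. Then $\phi$ can be modified in an arbitrarily small disc so that it equals $\tilde\phi$ near $0$ and has no critical point in the punctured disc.
\end{lemma}

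\begin{proof}
Every germ of orientation-preserving diffeomorphism fixing $0$ extends to a diffeomorphism equal to the identity outside a given disc \cite[Chapter 8]{Hi}. In the first case, $\tilde\phi=\phi\circ\Psi$ for such a germ $\Psi$, and we compose $\phi$ with its extension.

In the second case, take coordinates in which $\phi=\xi_1$. Choose a smooth function $h$, even in $\xi_1$, equal to $|\xi|^2$ near $0$, positive elsewhere, equal to $1$ outside a small square, and such that $\int_0^\infty(h(t,\xi_2)-1)\diff t=0$ for all $\xi_2$. Replace $\phi$ by $\int_0^{\xi_1}h(t,\xi_2)\diff t$, which equals $g(\xi)$ near $0$. A diffeomorphism as above turns this germ into $g\circ L$. The orientation is no obstacle, since $g$ is even in $\xi_2$.
\end{proof}

Finally, we describe the clusters. The argument is that of \cite{Mc,CMV}, carried out in a disc.

\begin{lemma}\label{cluster}
Let $d=2$, $V=0$ and $B=B(0,r)$. Assume that $\|\delta W\|_{C^2}\le K$ and $\delta D^2W\ge\lambda I$ on $B(0,4r)$. For $m\in[\frac12,3]$, let $\mathsf e(m)$ be the minimum of $\E$ among densities of mass $m$ supported in $\bar B$. If $\delta$ is small, depending on $\gamma,r,K,\lambda$, then:
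\begin{itemize}
\item $\mathsf e$ is Lipschitz, and the minimizers are translates of one stationary state $U_m\in W^{1,1}$ with center of mass $0$;
\item the diameter of $\supp U_m$ tends to $0$ with $\delta$, uniformly in $m$ and $W$;
\item every density $v$ of mass $m$ which is smooth and positive on $\bar B$, vanishes outside, and has its center of mass in $B(0,r/2)$, satisfies
\begin{equation}\label{HWI}
\E(v)-\mathsf e(m)\le\frac{\delta}{2\lambda m}\int_Bv\,|\nabla(v^\gamma+W\ast v)|^2 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
A minimizer $U$ exists by weak compactness in $L^{\gamma+1}$. Multiplying it by constants shows that $\mathsf e$ is Lipschitz. On $B$ we have $U=\delta^{-s}(c-\delta W\ast U)_+^s$, where $\delta W\ast U$ is uniformly Lipschitz and $\lambda m$-convex. Let $h=c-\min_{\bar B}\delta W\ast U$. The Lipschitz bound gives $\delta^{-s}h^s\min(h,r)^2\le Cm$, so $h\to0$ with $\delta$. By convexity the support has diameter $O(\sqrt h)$. Its translate $U_m$ with center of mass $0$ is again a minimizer, with support inside $B$. It is therefore stationary. Its free boundary is a regular level set of a convex function, so $U_m\in W^{1,1}$.

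The internal energy is convex along Wasserstein geodesics \cite{Mc}, and these stay in the convex set $\bar B$. The interaction energy is strictly convex along them, except for translations. This gives uniqueness up to translation.

For \eqref{HWI}, let $T$ be the optimal map from $v$ to the translate of $U_m$ with the same center of mass. Then $\int v(T-x)=0$. Convexity along the geodesic gives
\[
\mathsf e(m)-\E(v)\ge-\int_BP(v)\DIV_{ac}(T-x)+\int_Bv\,\nabla(W\ast v)\cdot(T-x)+\frac{\lambda m}{2\delta}\int_Bv|T-x|^2,
\]
where $\DIV_{ac}$ is the absolutely continuous part of the divergence. The singular part of $\DIV T$ is nonnegative, and $T-x$ points inward on $\p B$. So the first term is at least $\int_B\nabla P(v)\cdot(T-x)$. Young's inequality concludes the proof.
\end{proof}

\end{document}
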